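\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\DeclareMathOperator{\dinv}{dinv}
\newcommand{\hpq}{h^{+}_{p/q}}
\newcommand{\ZZ}{\mathbb{Z}_{\ge 0}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Compactified Jacobians and Lines Parallel to the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E. Gorsky and M. Mazin expressed the dimensions of Piontkowski's cells in the Jacobi factor of a singularity with one Puiseux pair through arms and legs of Young diagrams. We give a short proof of their formula by counting the points where lines parallel to the diagonal cross the boundary of the diagram.
\end{abstract}

\section{Introduction}

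A. Beauville showed in \cite{beauville} that the compactified Jacobian of a rational curve with unibranch singularities is topologically a product of local pieces, called Jacobi factors. For a plane curve singularity with one Puiseux pair $(p,q)$, J. Piontkowski \cite{piont} decomposed the Jacobi factor into affine cells $C_\Delta$, indexed by the following sets of integers.

\begin{definition}
Let $p,q$ be coprime positive integers and put $\Gamma=p\ZZ+q\ZZ$. A ($0$-normalized) \emph{semi-module} is a set $\Delta\subset\ZZ$ which contains $0$ and is closed under adding $p$ and adding $q$.
\end{definition}

E. Gorsky and M. Mazin \cite{GM} related these cells to a statistic studied by N. Loehr and G. Warrington. We draw Young diagrams in the first quadrant. The arm $a(c)$ and the leg $l(c)$ of a box $c$ are the numbers of boxes of the diagram to the right of $c$ in its row and above $c$ in its column.

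\begin{definition}(\cite{LW})\label{def:h}
For a Young diagram $D$, let $\hpq(D)$ be the number of boxes $c\in D$ such that
$$\frac{a(c)}{l(c)+1}\le\frac pq<\frac{a(c)+1}{l(c)},$$
the last fraction being infinite when $l(c)=0$.
\end{definition}

The main theorem of \cite{GM} gives a bijection $\Delta\mapsto D(\Delta)$ from semi-modules to Young diagrams under the diagonal of the $p\times q$ rectangle, for which
\begin{equation}\label{main}
|D(\Delta)|=|\Delta\setminus\Gamma|,\qquad \dim C_\Delta=\frac{(p-1)(q-1)}{2}-\hpq(D(\Delta)).
\end{equation}
The substance is in the second equality, also known in the form ``the sweep map takes $\dinv$ to area''. N. Loehr and G. Warrington \cite{LW} proved an equivalent combinatorial identity by induction. The proof in \cite{GM} rewrites the dimension using cogenerators of $\Delta$, defines arms and legs outside the diagram, and constructs a bijection in three pieces. M. Mazin \cite{mazin} compared hooks inside and outside the diagram by means of equivalence classes of arrows, with a correction at the border of the rectangle. A. Garsia and G. Xin \cite{GX} showed that the two sides change equally when the diagram changes by one box, and checked an extreme case.

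We prove (\ref{main}) for all coprime $(p,q)$ by one direct count, shown in Figure \ref{fig}. Each nonnegative integer outside $\Delta$ corresponds to a lattice point between the diagram and the diagonal. Draw a line parallel to the diagonal through each such point. Piontkowski's dimension is the number of crossings of these lines with horizontal steps of the boundary of the diagram. There turns out to be one crossing for each line, and one more for each box not counted by $\hpq$. No induction, cogenerators, or hooks outside the diagram are needed.

The same lines are the \emph{lasers} with which C. Ceballos, T. Denton and C. Hanusa \cite{CDH} compute the zeta map and the skew length (see also \cite{ARW}). We combine them with the alternation of crossings used in \cite{GX}, and with a projection onto a row used by Y. Huang \cite{huang} to write $\dinv$ as a quadratic form. The step that appears to be new is to cut each line at its lattice point, and to count horizontal steps on one half and vertical steps on the other. The two counts are then mirror images of each other.

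Section \ref{sec:dimension} contains the proof. Its only outside input is Piontkowski's description of the cells, which is also the starting point of \cite{GM}. Section \ref{sec:poly} recalls the consequence for $q,t$-Catalan numbers, and Section \ref{sec:remarks} matches the steps of the proof with earlier work.

\section{Jacobi factors and Young diagrams}\label{sec:dimension}

\subsection{Preliminaries}

The \emph{$p$-generators} of a semi-module $\Delta$ are its least elements in the $p$ residue classes modulo $p$.

\begin{theorem}[\cite{piont}]\label{thm:piont}
For a plane curve singularity with one Puiseux pair $(p,q)$, the Jacobi factor has a decomposition into affine cells $C_\Delta$, one for each semi-module $\Delta$, and
\begin{equation}\label{dim}
\dim C_\Delta=\sum_{u}\bigl|\{u,u+1,\dots,u+q-1\}\setminus\Delta\bigr|,
\end{equation}
where $u$ runs over the $p$-generators of $\Delta$.
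\end{theorem}

We use the labelling of \cite{GM}. A box $[x-1,x]\times[y-1,y]$ is identified with its upper right corner $(x,y)$. The \emph{label} of a point of the plane is
$$f(x,y)=pq-qx-py,$$
so the diagonal from $(0,q)$ to $(p,0)$ lies on the line $f=0$. Put
$$R_+=\{(x,y)\in\mathbb Z_{>0}^2: f(x,y)>0\},\qquad D(\Delta)=\{c\in R_+: f(c)\in\Delta\},$$
and $\delta=(p-1)(q-1)/2$. The next lemma is the standard dictionary, which we prove for completeness.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item[(a)] The function $f$ maps $R_+$ bijectively onto $\ZZ\setminus\Gamma$, and $|R_+|=\delta$.
\item[(b)] The map $\Delta\mapsto D(\Delta)$ is a bijection from semi-modules to Young diagrams in $R_+$, and $|D(\Delta)|=|\Delta\setminus\Gamma|$.
\item[(c)] If $\lambda_x\ge0$ is the height of column $x$ of $D(\Delta)$, then the $p$-generators of $\Delta$ are $f(x,\lambda_x)$ for $1\le x\le p$.
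\end{enumerate}
\end{lemma}

\begin{proof}
The $p$-generators of $\Gamma$ are the numbers $f(x,0)=(p-x)q$ with $1\le x\le p$. Hence every integer is uniquely of the form $f(x,y)$ with integers $1\le x\le p$ and $y$, and it lies in $\Gamma$ exactly when $y\le0$. This gives the bijection in (a). On the set $\{1,\dots,p-1\}\times\{1,\dots,q-1\}$, which contains $R_+$, the function $f$ is nonzero and changes sign under $(x,y)\mapsto(p-x,q-y)$. Thus $|R_+|=\delta$.

Moving a point of $R_+$ one unit down or left adds $p$ or $q$ to its label. The point either stays in $R_+$ or reaches an axis, where its label is in $\Gamma$. So a set $\Delta$ with $\Gamma\subset\Delta\subset\ZZ$ is a semi-module if and only if $D(\Delta)$ is a Young diagram. This proves (b). Finally, for $1\le x\le p$ we have $f(x,y)\in\Delta$ exactly when $y\le\lambda_x$, which proves (c).
\end{proof}

\subsection{Dimensions of cells as numbers of crossings}

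Fix $\Delta$ and write $D=D(\Delta)$. The \emph{boundary path} $P$ runs from $(0,q)$ to $(p,0)$ by unit steps right and down, and its horizontal step in column $x$ joins $(x-1,\lambda_x)$ to $(x,\lambda_x)$. Each vertex of $P$ is a point of $D$ or lies on an axis, so its label belongs to $\Delta$.

\begin{definition}
A \emph{gap} is a point $g\in R_+\setminus D$. Let $L_g$ be the line $f=f(g)$. The point $g$ cuts it into a \emph{left ray}, which goes up, and a \emph{right ray}, which goes down.
\end{definition}

By Lemma \ref{lem:labels}, $f$ identifies the gaps with the elements of $\ZZ\setminus\Delta$. In particular, no line $L_g$ contains a vertex of $P$, and no gap lies on $P$.

\begin{definition}
Let $H^-$ (respectively $H^+$) be the number of pairs $(g,e)$, where $g$ is a gap and $e$ is a horizontal step of $P$ meeting the left (respectively right) ray of $g$. Let $V^+$ be the number of pairs $(g,e)$ where $e$ is a vertical step meeting the right ray of $g$.
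\end{definition}

\begin{definition}
A box $c\in D$ is \emph{steep} if $l(c)p\ge(a(c)+1)q$, and \emph{flat} if $a(c)q\ge(l(c)+1)p$.
\end{definition}

\begin{theorem}[\cite{GM}]\label{thm:main}
For all coprime $p,q$ and every semi-module $\Delta$,
$$\dim C_\Delta=\delta-\hpq(D(\Delta)).$$
\end{theorem}

\begin{proof}
Along the horizontal step in column $x$, the label falls from $u+q$ to $u$, where $u=f(x,\lambda_x)$ is the $p$-generator of that column. So $L_g$ meets this step if and only if $u\le f(g)<u+q$, and (\ref{dim}) reads
\begin{equation}\label{cross}
\dim C_\Delta=H^-+H^+.
\end{equation}

No box is both steep and flat. Also $a(c)q\ne(l(c)+1)p$, because $0\le a(c)<p$ and $p,q$ are coprime. Hence $\hpq(D)$ counts exactly the boxes which are neither steep nor flat. By Lemmas \ref{lem:alternate} and \ref{lem:slide} below,
$$H^-+H^+=(H^+-V^+)+(H^-+V^+)=\bigl(\delta-|D|\bigr)+\bigl(|D|-\hpq(D)\bigr),$$
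as required.
\end{proof}

\subsection{Counting the crossings}

\begin{lemma}\label{lem:alternate}
The right ray of every gap meets one more horizontal step than vertical steps. Consequently $H^+-V^+=\delta-|D|$.
\end{lemma}

\begin{proof}
Let $g=(x,y)$ be a gap. The crossings of $P$ with the right ray are the zeros of $f-f(g)$ on the part of $P$ from $(x,\lambda_x)$ to $(p,0)$. This function is positive at the start, since $\lambda_x<y$, and negative at the end, since $f(g)>0$. It passes from positive to negative at each crossing with a horizontal step, and from negative to positive at each crossing with a vertical step. This proves the first claim. Summing over the $\delta-|D|$ gaps gives the second.
\end{proof}

\begin{lemma}\label{lem:slide}
The diagram $D$ has $H^-$ steep boxes and $V^+$ flat boxes.
\end{lemma}

\begin{proof}
Let $e$ be the horizontal step in column $x$, and let $y\ge1$. We count the gaps in row $y$ whose left ray meets $e$. Left rays go up, so there are none unless $y\le\lambda_x$, that is, unless $c=(x,y)$ is a box of $D$.

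In that case slide $e$ parallel to the diagonal down to height $y$. It moves down by $l(c)$, hence to the right by $s=l(c)p/q$. We are counting the gaps on the resulting segment $[x-1+s,\,x+s]\times\{y\}$. Its endpoints have labels in $\Delta$, so the only candidate is
$$g=(x+\lfloor s\rfloor,\,y).$$
This point lies on the segment, and it belongs to $R_+$ because $f(g)\ge f(x,\lambda_x)>0$. It lies outside $D$ exactly when $s\ge a(c)+1$. So our count is $1$ if $c$ is steep and $0$ otherwise. Summing over $x$ and $y$ shows that $H^-$ is the number of steep boxes.

Now interchange $p$ with $q$, keeping $\Delta$. The whole picture is reflected in the line $x=y$. Left rays are exchanged with right rays, horizontal steps with vertical steps, and steep boxes with flat boxes. Hence $V^+$ is the number of flat boxes.
\end{proof}

This completes the proof of Theorem \ref{thm:main} and, with Lemma \ref{lem:labels}(b), of (\ref{main}).

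\begin{example}
Take $(p,q)=(5,7)$ and $\Delta=\ZZ\setminus\{1,2,3,4,6,11\}$, so that $D$ has columns of heights $4,1,1$ (Figure \ref{fig}). The lines of the gaps labelled $1,2,3,4,6$ each meet only one horizontal step, the last one. The left ray of the gap labelled $11$ meets one horizontal step, which gives the steep box $(1,2)$. Its right ray meets two horizontal steps and one vertical step, and the latter gives the flat box $(2,1)$. Thus $H^-=V^+=1$, $H^+=7$ and $\hpq(D)=4$, and indeed $\dim C_\Delta=8=12-4$.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\fill[gray!30] (0,0)--(0,4)--(1,4)--(1,1)--(3,1)--(3,0)--cycle;
\draw[gray!60,very thin] (0,0) grid (5,7);
\draw[dashed] (0,7)--(5,0);
\draw[line width=1.6pt] (0,7)--(0,4)--(1,4)--(1,1)--(3,1)--(3,0)--(5,0);
\draw[->,>=stealth] (2,2)--(-0.4,5.36);
\draw[->,>=stealth] (2,2)--(3.8,-0.52);
\foreach \x/\y/\n in {1/5/3,2/4/1,2/3/6,2/2/11,3/2/4,4/1/2}
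{\fill (\x,\y) circle (2.2pt);
 \node[below left,inner sep=2pt] at (\x,\y) {\scriptsize $\n$};}
\foreach \x/\y in {0.571/4,2.714/1,3.429/0}
{\filldraw[fill=white] (\x,\y) circle (2.8pt);}
\filldraw[fill=white] (2.91,0.51) rectangle (3.09,0.69);
\node at (0.5,1.5) {\scriptsize steep};
\node at (1.5,0.5) {\scriptsize flat};
\node at (0.5,0.5) {$D$};
\node[left] at (0,6.3) {$P$};
\end{tikzpicture}
\caption{The six gaps with their labels, and the two rays of the gap labelled $11$. White circles are crossings with horizontal steps. The white square is the crossing counted by $V^+$.}\label{fig}
\end{center}
\end{figure}

\section{Poincar\'e polynomials and $q,t$-Catalan numbers}\label{sec:poly}

Since $|\ZZ\setminus\Delta|=\delta-|D(\Delta)|$, Theorem \ref{thm:main} gives an identity of generating functions.

\begin{corollary}
Summing over semi-modules and over Young diagrams, one has
\begin{equation}\label{gf}
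\sum_{\Delta}t_1^{\,\delta-\dim C_\Delta}\,t_2^{\,|\ZZ\setminus\Delta|}=\sum_{D\subset R_+}t_1^{\,\hpq(D)}\,t_2^{\,\delta-|D|}.
\end{equation}
\end{corollary}

For $(p,q)=(n,n+1)$ the statistic $\hpq$ is the classical $\dinv$. By the theorem of A. Garsia and J. Haglund (\cite{GHag}, \cite{haglund}), the right side of (\ref{gf}) is then the $q,t$-Catalan number $C_n(t_1,t_2)$ of \cite{GHai}, which is symmetric in its two variables. As in \cite{GM}, it follows that in this case the Jacobi factor has Poincar\'e polynomial
$$t^{2\delta}C_n(t^{-2},1)=t^{2\delta}C_n(1,t^{-2})=\sum_{D\subset R_+}t^{2|D|}.$$

\section{Remarks}\label{sec:remarks}

Formula (\ref{cross}) is the laser description of skew length from \cite{CDH}, in the language of semi-modules. Lemma \ref{lem:alternate} is a version for a ray of the ``zero-row-count property'' of \cite{GX}. The computation of the point $g$ in Lemma \ref{lem:slide} occurs in the treatment of red cells in \cite[Lemma 3.2]{huang}. It is also close to M. Haiman's encoding of boxes by arrows \cite{haiman}, on which \cite{mazin} is built.

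The division of the answer into gaps, steep boxes and flat boxes comes from \cite{GM}, where these sets are called $V_1$, $V_2$ and $V_3$. There the steep boxes are found directly, while the gaps and the flat boxes each need a bijection with a set of boxes outside $D$. Here the flat boxes are obtained from the steep ones by reflection, and the gaps account for the last crossing on each line.

\section*{Appendix}

The table gives the counts for the five semi-modules with $(p,q)=(3,4)$, where $\delta=3$.

\begin{center}
\begin{tabular}{|c|c|c|ccc|c|c|}
\hline
$\ZZ\setminus\Delta$ & $(\lambda_1,\lambda_2,\lambda_3)$ & $3$-generators & $H^-$ & $H^+$ & $V^+$ & $\dim C_\Delta$ & $h^+_{3/4}$\\
\hline
$\{1,2,5\}$ & $(0,0,0)$ & $8,4,0$ & 0 & 3 & 0 & 3 & 0\\
$\{1,2\}$ & $(1,0,0)$ & $5,4,0$ & 0 & 2 & 0 & 2 & 1\\
$\{1\}$ & $(2,0,0)$ & $2,4,0$ & 0 & 1 & 0 & 1 & 2\\
$\{2\}$ & $(1,1,0)$ & $5,1,0$ & 0 & 2 & 1 & 2 & 1\\
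$\emptyset$ & $(2,1,0)$ & $2,1,0$ & 0 & 0 & 0 & 0 & 3\\
\hline
\end{tabular}
\end{center}

\end{document}
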